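# Heegaard splittings of Seifert fibered spaces without Cerf theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachman and Derby-Talbot, using an appendix by Weidmann, determined which closed, totally orientable Seifert fibered spaces have infinitely many Heegaard splittings of one genus. We give a simpler proof. Earlier proofs make an isotopy generic and analyze the double saddles at which the slope of a Heegaard surface on a torus can change. We replace the isotopy by a finite chain of parallel tori and compare consecutive tori by an Euler characteristic count. Circle bundles are handled by one identity between Dehn twists.

## 1. Introduction

A Seifert fibered space is *totally orientable* if both it and its base are orientable. We prove the main theorem of [1].

**Theorem A** ([1, Theorem 1.2]). *A closed, totally orientable Seifert fibered space $M$ has infinitely many non-isotopic Heegaard splittings of some genus if and only if*

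1. *$M$ has an irreducible horizontal Heegaard splitting,*
2. *the base orbifold has positive genus, and*
3. *$M$ is not a circle bundle.*

Given (2), condition (3) says that there is an exceptional fiber.

### Previous proofs

The main difficulty is to show that twisting a horizontal splitting along a vertical torus changes its isotopy class. The invariant, introduced in [1], is the slope in which the Heegaard surface meets another vertical torus.

Bachman and Derby-Talbot use the Cerf graphic of a two-parameter family of surfaces to construct a "compression free" isotopy. A case analysis of its tangencies shows that the slope can change only at a double saddle, in a configuration they call a toggle. A study of toggles then shows that at most two slopes occur. For circle bundles, Weidmann [1, Appendix] shows that all horizontal splittings are isotopic, by realizing Nielsen moves as edge slides of a spine.

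The simplest treatment of the slope that I know is Johnson's [3], which also improves two slopes to one. It takes a generic one-parameter family of functions on the torus and classifies the levels containing two saddles. It then reconstructs the Heegaard surface near such a level and computes its boundary slopes.

### What is new

Theorem A is not new. The contribution is a simpler proof of each of its two substantial steps.

**Invariance of the slope.** We never put a family in general position. There is no Cerf theory, no double saddle, and no local model of a slope change. Say that a Heegaard surface $H$ *has slope $\sigma$* on a torus $T$ if some surface isotopic to $H$ meets $T$ transversely, in curves at least one of which is essential in $T$ with slope $\sigma$. A chain of parallel tori gives the following statement.

**Theorem B.** *Let $M$ be a closed, orientable, irreducible 3-manifold, $T$ an incompressible torus, and $X=M\setminus\operatorname{int}N(T)$. Suppose that a strongly irreducible Heegaard surface $H$ has two different slopes on $T$. Then $X$ contains a properly embedded, oriented, incompressible surface $P$ such that:*

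* *(a) every component has boundary, and none is a disk or a boundary-parallel annulus;*
* *(b) $P$ meets both tori of $\partial X$, in slopes that differ when compared across $N(T)$;*
* *(c) $[P]=0$ in $H_2(X,\partial X)$, and $-\chi(P)<-\chi(H)$.*

In our application, (a), (b) and $[P]=0$ force $P$ to have at least two horizontal components. These make $-\chi(P)$ too large.

**Circle bundles.** A vertical twist is isotopic to a product of two twists that visibly preserves the splitting (Lemma 6). This replaces Weidmann's edge slides.

### Quoted results

No result of [1] or [3] is used. Besides textbook 3-manifold topology, we use the following facts about a closed, totally orientable Seifert fibered space $M$. The proof in [1] rests on the same facts, and none of them distinguishes two horizontal splittings.

* **(Q1)** Every irreducible splitting of $M$ is vertical or horizontal [6, Theorem 0.1]. There are finitely many vertical splittings up to isotopy [5, 8].
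* **(Q2)** If the base has positive genus and there is an exceptional fiber, then every irreducible horizontal splitting is strongly irreducible [6, Theorems 2.6 and 5.1].
* **(Q3)** If $M\ne S^2\times S^1$, every splitting comes from an irreducible one by zero or more stabilizations, and stabilization is well defined on isotopy classes. The manifold $S^2\times S^1$ has one splitting of each positive genus [12].
* **(Q4)** In an orientable Seifert fibered space with boundary, consider a connected, two-sided, incompressible surface with boundary. Unless it is a disk or a boundary-parallel annulus, it is isotopic to a surface that is *vertical* (a union of fibers) or *horizontal* (transverse to the fibers) [2, §1.2].

A *meridian disk* of a handlebody is a properly embedded disk with essential boundary. A splitting $V\cup_H W$ is *strongly irreducible* if every meridian disk of $V$ meets every meridian disk of $W$.

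## 2. Proof of Theorem B

In this section $M$ is closed, orientable and irreducible, and $M=V\cup_H W$ is strongly irreducible. A handlebody contains no incompressible torus. So every incompressible torus meets every surface isotopic to $H$.

Fix a sweepout $h\colon M\to[0,1]$. Thus $h^{-1}(0)$ and $h^{-1}(1)$ are wedges of circles forming spines of $V$ and $W$. The other levels $H_s$ are parallel copies of $H=H_{1/2}$, bounding handlebodies $V_s$ below and $W_s$ above.

Call a closed surface *generic* if it is transverse to the spines and, away from them, $h$ restricts to a Morse function with finitely many critical points, at distinct levels. A small perturbation makes any surface generic.

The first lemma is the standard sweepout argument (compare [7] and [1, §3]). We include its proof for completeness.

**Lemma 1.** *Let $S$ be a generic, nonempty union of disjoint incompressible tori. Then some level $H_s$ is transverse to $S$, and each curve of $H_s\cap S$ is essential in both surfaces or in neither. An isotopy of $H_s$ deletes the inessential curves and leaves the others unchanged.*

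*Proof.* The critical values of $h|_S$ cut $(0,1)$ into intervals. Label an interval $V$ if, for $s$ in it, some curve of $H_s\cap S$ bounds a meridian disk of $V_s$. Define the label $W$ in the same way. Since $S$ meets both spines, the first interval is labeled $V$ and the last is labeled $W$.

Identify all levels with $H$. Passing a critical value either adds or deletes a trivial curve, or performs a band move on one side of $S$. In each case the new curves can be pushed off the old ones in $H$. By strong irreducibility, the labels $V$ and $W$ cannot occur on equal or adjacent intervals. So some interval is unlabeled; choose $s$ in it.

A curve of $H_s\cap S$ that is inessential in $H_s$ is inessential in $S$, by incompressibility. Suppose some curve is inessential in $S$ but essential in $H_s$, and take one that is innermost in $S$ among such curves. The interior of its disk in $S$ meets $H_s$ only in curves inessential in $H_s$. Surgery along these yields a meridian disk, so the interval has a label. This is a contradiction.

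Since $M$ is irreducible, the usual innermost disk isotopies remove the inessential curves. ∎

The next lemma concerns a single position of $H$. Its use of boundary compressions to locate meridian disks is classical; see [4, 9].

**Lemma 2.** *Let $Y\cong T^2\times I$ be a submanifold of $M$ bounded by incompressible tori $T_0,T_1$, and let $X=M\setminus\operatorname{int}Y$. Suppose that $H$ meets $S=T_0\cup T_1$ transversely, in curves essential in both surfaces, and that the slopes on $T_0$ and $T_1$ differ across $Y$. Then, after an isotopy of $H$, the surface $P=H\cap X$ is incompressible in $X$ and satisfies (a)–(c), with $N(T)=Y$.*

*Proof.* Suppose that an annulus of $S$ cut along $H$ is boundary-parallel in $V$ or $W$, or that an annulus of $H$ cut along $S$ is boundary-parallel in $X$ or $Y$. Pushing across the parallelism deletes some curves of $H\cap S$ and leaves the rest unchanged. Both tori still meet $H$, so both slopes survive. We may therefore assume that there are no such annuli. This gives (a) and (b). Also $[P]=0$, since $P$ is the frontier of $V\cap X$ in $X$.

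No component of $H\cap Y$ is a disk. None is an annulus either: not being boundary-parallel, it would join $T_0$ to $T_1$, and the slopes would agree. So every component has negative Euler characteristic. This gives (c).

It remains to show that $P$ is incompressible. The curves of $H\cap S$ are essential in $H$. Hence any compressing disk for $H\cap X$ in $X$, or for $H\cap Y$ in $Y$, is a meridian disk of $V$ or $W$.

The components of $H\cap Y$ have nonabelian fundamental groups, while $\pi_1Y$ is abelian. By the loop theorem $H\cap Y$ has a compressing disk $D\subset Y$. Say $D\subset V$.

The surface $S\cap W$ is a nonempty union of incompressible annuli in a handlebody, so it has a boundary compression. This turns one annulus into a disk $E\subset W$, which can be pushed off $S$. The annulus is not boundary-parallel, so $E$ is a meridian disk. By strong irreducibility $E$ meets $D$, and hence $E\subset Y$.

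A compressing disk for $P$ in $X$ would now miss both $D$ and $E$, contradicting strong irreducibility. ∎

*Proof of Theorem B.* After moving $H$, there is an ambient isotopy $\psi_t$, with $\psi_0=\mathrm{id}$, such that $H$ and $\psi_1^{-1}(H)$ meet $T$ transversely in different slopes. We keep $H$ and $h$ fixed and move the torus.

Write $N(T)=T\times[-1,1]$ and $T^+=T\times\{1\}$. Choose $0=t_0<\dots<t_n=1$ so finely that each $\psi_{t_i}^{-1}\psi_{t_{i+1}}(T)$ is the graph of a small function $T\to(-1,1)$. Denote the tori
$$
\psi_{t_0}(T),\ \psi_{t_0}(T^+),\ \psi_{t_1}(T),\ \psi_{t_1}(T^+),\ \dots,\ \psi_{t_n}(T)
$$
by $T_0,\dots,T_{2n}$. Each is parametrized by $T$. Consecutive tori are disjoint and cobound a product, across which their parametrizations are homotopic.

Perturb these finitely many tori so that each $T_j\cup T_{j+1}$ is generic. A small perturbation does not change the slopes of the transverse intersections $H\cap T_0$ and $H\cap T_{2n}$.

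By Lemma 1, $h|_{T_j}$ has an essential regular level curve. Disjoint essential curves on a torus are parallel, so all such curves have the same slope $\sigma_j$. (This observation is also the starting point of [3].) Since $H$ is a level of $h$, our assumption says that $\sigma_0\ne\sigma_{2n}$. So $\sigma_j\ne\sigma_{j+1}$ for some $j$.

Apply Lemma 1 to $T_j\cup T_{j+1}$, and then Lemma 2 to the product $Y$ between these tori. Since $Y$ is a collar of a torus isotopic to $T$, an ambient isotopy carries $Y$ to $N(T)$. It carries the surface given by Lemma 2 to the required $P$. ∎

## 3. Horizontal splittings

From now on $p\colon M\to B$ is a closed, totally orientable Seifert fibered space. Its fibers can be oriented coherently. Let $g$ be the genus of $B$, and let $\alpha_1,\dots,\alpha_k$ be the multiplicities of the exceptional fibers. Put
$$
L=\operatorname{lcm}(\alpha_1,\dots,\alpha_k),\qquad
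\kappa=-\chi^{\mathrm{orb}}(B)=2g-2+\sum_i\left(1-\frac1{\alpha_i}\right).
$$
The least common multiple of the empty set is $1$.

A horizontal surface lying over a connected suborbifold $B'\subset B$ is an orbifold cover of $B'$. Its degree is therefore divisible by each cone order of $B'$. Its Euler characteristic is its degree times $\chi^{\mathrm{orb}}(B')$.

We recall the definition of a horizontal splitting. Let $K$ be a fiber, of multiplicity $\alpha\ge1$, with fibered neighborhood $N(K)$. Put $M_0=M\setminus\operatorname{int}N(K)$ and $B_0=p(M_0)$. Let $F\subset M_0$ be a connected horizontal surface whose boundary is a single curve $\lambda$ meeting a meridian $\mu$ of $N(K)$ once. The boundary $H$ of a regular neighborhood of $F$ in $M$ is a *horizontal Heegaard surface*. Equivalently, $H$ is the union of two pages of the open book with binding $K$ and page $F$.

Let $d$ be the degree of $F\to B_0$. Following the oriented fibers gives a first-return map $\rho\colon F\to F$ of order $d$. The manifold $M_0$ is its mapping torus, and $F/\langle\rho\rangle=B_0$. With suitable orientations, a regular fiber on $\partial M_0$ has class
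$$
f=d\mu+\alpha\lambda. \tag{1}
$$

**Lemma 3.** *The degree $d$ is the least common multiple of the cone orders of $B_0$. Moreover $L=\alpha d$ and $-\chi(H)=2d(\kappa+1/\alpha)$.*

*Proof.* Consider the monodromy, with values in $\mathbb Z/d$, of the cyclic cover $F\to B_0$. A small loop around a cone point of order $\alpha_i$ maps to an element of order $\alpha_i$. The sum of these loops is homologous to $\partial B_0$, which maps to a generator because $\partial F$ is connected. This proves the first claim.

The class $f$ is primitive, so $\gcd(\alpha,d)=1$ by (1). Hence $L=\alpha d$. Finally, $\chi(H)=2\chi(F)$ and $\chi^{\mathrm{orb}}(B_0)=-\kappa-1/\alpha$. ∎

The next lemma also follows from Sedgwick's classification [10]. We prove it directly.

**Lemma 4.** *Suppose that $g>0$, that $M$ has an exceptional fiber, and that $H$ is strongly irreducible. Then $\alpha\ge2$.*

*Proof.* Suppose $\alpha=1$, so that $d=L\ge2$. Let $\varphi$ be the monodromy of the open book. By (1), we may take $\varphi=\rho$ outside a collar of $\partial F$. Across the collar, $\varphi$ shears through $1/d$ of a turn and becomes the identity on $\partial F$.

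The two handlebodies are $F\times[0,\frac12]$ and $F\times[\frac12,1]$, pinched along the binding. Disjoint nonseparating arcs $a,b\subset F$ give meridian disks $a\times[0,\frac12]$ and $b\times[\frac12,1]$, which meet in $|a\cap\varphi(b)|$ points. It suffices to make this number at most one. Indeed, disjoint disks contradict strong irreducibility. Disks meeting once make the splitting stabilized, and hence reducible, since its genus is at least two.

As $g>0$, there are disjoint nonseparating arcs $\bar a,\bar b\subset B_0$ that miss the cone points and whose endpoints alternate on $\partial B_0$. Take them radial in the collar. Let $a_1,\dots,a_d$ be the lifts of $\bar a$, and let $b$ be one lift of $\bar b$. These lifts are nonseparating: a closed curve crossing an arc once has a preimage crossing each lift once.

Number the ends of the $a_i$ cyclically as $x_1,\dots,x_{2d}$. Each $a_i$ has one odd end and one even end. Outside the collar, $\varphi(b)$ lies over $\bar b$ and misses every $a_i$. Inside the collar, each of its two ends crosses two consecutive $x_j$. So there are four crossings in all. If $d\ge3$, some $a_i$ is crossed at most once.

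If $d=2$, the two crossed pairs begin at indices of opposite parity, because the endpoints of $\bar a$ and $\bar b$ alternate. After cyclic renumbering, the pairs are $\{x_1,x_2\}$ and $\{x_2,x_3\}$. The arc ending at $x_4$ has its other end at $x_1$ or $x_3$, so it is crossed exactly once. ∎

**Proposition 5.** *Suppose that $g>0$ and that $M$ has an exceptional fiber. Then a strongly irreducible horizontal Heegaard surface $H$ has at most one slope on any nonseparating vertical torus $T$.*

*Proof.* By Lemma 4, $\alpha\ge2$. So $\kappa\ge1-1/\alpha\ge1/\alpha$, and Lemma 3 gives
$$
-\chi(H)=2d\left(\kappa+\frac1\alpha\right)\le4d\kappa\le2\alpha d\kappa=2L\kappa. \tag{2}
$$

Suppose that $H$ has two slopes on $T$. Since $g>0$, the manifold $M$ is irreducible and $T$ is incompressible. Take $N(T)$ fibered, and let $P\subset X$ be given by Theorem B. The base of $X$ is connected, contains all the cone points, and has orbifold Euler characteristic $-\kappa$.

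By (a) and (Q4), each component of $P$ is isotopic to a vertical or a horizontal surface. By (b), they are not all vertical. A horizontal component meets both boundary tori in slopes other than the fiber slope, so no component is vertical.

Each component therefore has nonzero algebraic intersection with a regular fiber. Since $[P]=0$, there are at least two components. Each has degree divisible by $L$. Hence
$$
-\chi(P)\ge2L\kappa\ge-\chi(H),
$$
contradicting (c). ∎

## 4. Proof of Theorem A

Let a torus have a collar $(\mathbb R^2/\mathbb Z^2)\times[0,1]$, and let $v\in\mathbb Z^2$ be a first homology class of the torus. The *twist in direction $v$* is the map $(x,t)\mapsto(x+tv,t)$, extended by the identity. Up to isotopy, composing twists along parallel, coherently co-oriented tori adds their directions.

For a simple closed curve $c\subset B$ missing the cone points, let $\tau_c$ be the twist along $p^{-1}(c)$ in the fiber direction.

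### Conditions (1)–(3) are sufficient

Let $H$ be an irreducible horizontal Heegaard surface. By (Q2) it is strongly irreducible. Choose simple closed curves $a,c\subset\operatorname{int}B_0$ that miss the cone points and cross once. Put $T=p^{-1}(a)$.

The curves of $H\cap T$ are transverse to the fibers, so their class $\sigma\in H_1(T)$ satisfies $\sigma\cdot f\ne0$. The map $\tau_c$ restricts on $T$ to a Dehn twist about a fiber. With suitable orientations, $\tau_c^n(H)$ therefore meets $T$ in the slope
$$
\sigma+n(\sigma\cdot f)f .
$$
These slopes are pairwise distinct. By Proposition 5, $\tau_c^n(H)$ is not isotopic to $H$ when $n\neq 0$. So the surfaces $\tau_c^n(H)$, which all have the same genus, are pairwise non-isotopic.

### Conditions (1)–(3) are necessary

**Lemma 6.** *If $g=0$, then $M$ has finitely many horizontal splittings up to isotopy. If $M$ has no exceptional fiber, it has at most one.*

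*Proof.* Any two regular fibers are related by a fiber-preserving isotopy. So it suffices to show, in both cases, that $K$ determines $H$ up to isotopy.

Suppose $g=0$. Then $B_0$ is a disk with cone points, so $H^1(M_0;\mathbb Z)\cong\mathbb Z$. The surface $F$ is a connected fiber of a fibration over $S^1$, so it is dual to a generator. Fibers dual to the same class are isotopic [11, §3]. Hence $F$, and with it $H$, is unique up to isotopy.

Suppose now that there is no exceptional fiber. By Lemma 3, $d=1$. So we may write $M_0=B_0\times S^1$, with $F=B_0\times\{1\}$ and $H=\partial(B_0\times J)$ for an arc $J\subset S^1$.

Any other choice of $F$ is the graph of a map $B_0\to S^1$, and homotopic maps have isotopic graphs. The homotopy classes form the group $H^1(B_0;\mathbb Z)$. This group is generated by the duals of simple closed curves $c\subset\operatorname{int}B_0$, and $\tau_c^{\pm1}$ adds or subtracts the dual of $c$. It is therefore enough to show that each $\tau_c$ preserves the isotopy class of $H$.

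Choose $c'$ so that $c$, $c'$ and $\partial B_0$ bound a pair of pants $Q\subset B_0$. Then $c$ and $c'$ cobound the annulus $R=Q\cup p(N(K))$ in $B$. Orient them in parallel. Let $t_c,t_{c'}$ be the Dehn twists of $B_0$ about these curves, and set
$$
\delta=(t_c\,t_{c'}^{-1})\times\mathrm{id}_{S^1}\ \text{ on } M_0,\qquad \delta=\mathrm{id}\ \text{ on }N(K).
$$
On the base, this is Birman's point-pushing map. Clearly $\delta(H)=H$.

The map $\delta$ is a product of twists along the two boundary tori of $p^{-1}(R)\cong T^2\times I$. Their directions are $[c\times 1]$ and $-[c'\times1]$, up to a common sign. In $H_1(p^{-1}(R))$ we have
$$
[c\times1]-[c'\times1]=\pm[\partial F]=\pm[K].
$$
The first equality comes from $Q\times\{1\}$. The second holds because $\partial F$ is a longitude of $N(K)$. Since $K$ is a regular fiber, $\delta$ is isotopic to $\tau_c^{\pm1}$. Hence $\tau_c(H)$ is isotopic to $H$. ∎

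Suppose finally that $M$ has infinitely many splittings of some genus. By (Q3) it has infinitely many irreducible splittings. By (Q1) infinitely many of these are horizontal, which gives condition (1). Lemma 6 gives conditions (2) and (3). This completes the proof of Theorem A. ∎

**Remark.** The count also shows where circle bundles escape. For a horizontal splitting of a circle bundle, $\alpha=d=L=1$ and $-\chi(H)=2L\kappa+2$. So inequality (2) fails, by exactly $2$.
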